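\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{esint}
\usepackage[vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\Bset}{\mathbb{B}}
\newcommand{\Hset}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Deriv}{\mathrm{D}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\defeq}{\coloneqq}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Singular extension by merging cubes]{Singular extension of critical Sobolev mappings by merging cubes}
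\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bulanyi and Van Schaftingen proved that every map in $W^{m/(m+1),m+1}(\Sset^m,\cN)$, with $\cN$ a compact Riemannian manifold, extends to an $\cN$-valued map on the ball with finitely many singular points and an exponential weak-type bound on its derivative. We give a short elementary proof, which also covers the half-space and the hyperbolic space. It consists in counting the Whitney cubes on which the extension by convolution strays from $\cN$, merging them into disjoint cubes, and extending homogeneously inside these.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $m \ge 1$. By Gagliardo's theorem \cite{Gagliardo}, the traces on the sphere $\Sset^m$ of the functions in $W^{1,m+1}(\Bset^{m+1}_1,\Rset^\nu)$ are the measurable functions $u : \Sset^m \to \Rset^\nu$ whose energy
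\[
 \cE(u) \defeq \iint \frac{\abs{u(y)-u(z)}^{m+1}}{\abs{y-z}^{2m}} \dif y \dif z
\]
is finite. Let $\cN$ be a compact Riemannian manifold, isometrically embedded in $\Rset^\nu$ \cite{Nash}. For $X = \Sset^m$ or $X = \Rset^m$, the critical space $W^{m/(m+1),m+1}(X,\cN)$ consists of the measurable maps $u : X \to \cN$ with $\cE(u) < \infty$, the integral being taken over $X \times X$.

When $\pi_m(\cN)$ is nontrivial, some of these maps on $\Sset^m$ have no extension in $W^{1,m+1}(\Bset^{m+1}_1,\cN)$ \cite{BethuelDemengel}. Petrache and Rivi\`ere \cite{PetracheRiviere} proposed to allow singularities and to measure the derivative in weak $L^{m+1}$, and did so for some spheres of low dimension. Petrache and Van Schaftingen \cite{PetracheVS} treated every $m$ and $\cN$, with a bound doubly exponential in $\cE(u)$. Bulanyi and Van Schaftingen \cite{BVS} reduced this to a single exponential, which moreover involves only the \emph{gap potential}
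\begin{equation}\label{eq_gap}
 \cG_\delta(u) \defeq \iint_{\abs{u(y)-u(z)} \ge \delta} \frac{\dif y \dif z}{\abs{y-z}^{2m}} \le \frac{\cE(u)}{\delta^{m+1}},
\end{equation}
a quantity that comes from estimates on the topological degree \cite{BBN}. The purpose of this note is to give a short proof of their theorem.

\begin{theorem}\label{theorem_ball}
There are constants $A, B, \delta > 0$, depending only on $m$ and $\cN$, such that every $u \in W^{m/(m+1),m+1}(\Sset^m,\cN)$ is the trace of a map $U \in W^{1,1}(\Bset^{m+1}_1,\cN)$ satisfying, for all $t > 0$,
\begin{equation}\label{eq_main}
 t^{m+1} \mathcal{L}^{m+1}\bigl(\{x \in \Bset^{m+1}_1 \mid \abs{\Deriv U(x)} \ge t\}\bigr) \le A \exp\bigl(B\,\cG_\delta(u)\bigr)\, \cE(u).
\end{equation}
The map $U$ is locally Lipschitz outside a finite set $S$ with $\# S \le B\,\cG_\delta(u) \le A\,\cE(u)$.
\end{theorem}

In \cite[Th.~1.1]{BVS}, $\cE$ and $\cG_\delta$ are written with the geodesic distance of $\cN$. That distance dominates the Euclidean one and can only increase both quantities, so Theorem~\ref{theorem_ball} contains the original statement. The bound on $\# S$ is linear here, whereas it is the right-hand side of \eqref{eq_main} in \cite{BVS}.

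The same proof gives the companion results \cite[Th.~1.2 and 1.3]{BVS}. The first concerns the half-space $\Rset^{m+1}_+ \defeq \Rset^m \times (0,\infty)$.

\begin{theorem}\label{theorem_halfspace}
With the same constants, every $u \in W^{m/(m+1),m+1}(\Rset^m,\cN)$ is the trace of a map $U \in W^{1,1}_{\mathrm{loc}}(\bar{\Rset}^{m+1}_+,\cN)$ satisfying, for all $t > 0$,
\[
 t^{m+1} \mathcal{L}^{m+1}\bigl(\{x \in \Rset^{m+1}_+ \mid \abs{\Deriv U(x)} \ge t\}\bigr) \le A \exp\bigl(B\,\cG_\delta(u)\bigr)\, \cE(u).
\]
The map $U$ is locally Lipschitz outside a finite set $S$ with $\# S \le B\,\cG_\delta(u) \le A\,\cE(u)$.
\end{theorem}

The second concerns the hyperbolic space $\Hset^{m+1}$, that is, the ball $\Bset^{m+1}_1$ with the metric $4\abs{\mathrm{d}x}^2/(1-\abs{x}^2)^2$.

\begin{theorem}\label{theorem_hyperbolic}
The map $U$ of Theorem~\ref{theorem_ball} can be chosen so that, in addition, for all $t > 0$,
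\[
 t^{m+1} \mathcal{H}^{m+1}\bigl(\{x \in \Hset^{m+1} \mid \abs{\Deriv U(x)} \ge t\}\bigr) \le A \exp\bigl(B\,\cG_\delta(u)\bigr)\, \cE(u),
\]
where the measure and the norm of the derivative are the hyperbolic ones.
\end{theorem}

The idea is the following. The extension of $u$ by convolution is close to $\cN$ outside $k \le C\cG_\delta(u)$ Whitney cubes of the half-space. For a cube $K$, let $\lambda(K)$ be the height of its top face divided by the height of its bottom face, so that $\lambda = 2$ for Whitney cubes. Two cubes $K_1$ and $K_2$ that meet fit into a cube $K$ with
\[
 \lambda(K) \le \lambda(K_1)\,\lambda(K_2).
\]
The $k$ bad cubes can therefore be merged into disjoint cubes with $\lambda \le 2^k$. A homogeneous extension inside such a cube costs a fixed power of $\lambda$, and this is the exponential in \eqref{eq_main}.

In comparison, the proof in \cite{BVS}, which is adapted to noncompact targets in \cite{Dipasquale}, tiles the whole half-space by cubes whose entire skeleton avoids the bad set. The tiling is selected by averaging over dilations and translations, through estimates on the supremum of the mean oscillation over horizontal and vertical faces. The map is then rebuilt in every tile, by one of two extension lemmas according to a second classification of the tiles, and its trace has to be identified afterwards. Here the grid is fixed, and the extension is merely projected onto $\cN$ outside finitely many cubes, so these steps disappear.

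The ingredients have earlier sources. The closest is Van Schaftingen's work on free homotopy decompositions \cite{VS_gap}, where the bad set of the hyperharmonic extension is covered by hyperbolic balls controlled by the gap potential, and these balls are merged in order to control homotopy classes. Merging balls is also familiar from Ginzburg--Landau theory \cite{Jerrard,Sandier}. Lemma~\ref{lemma_merging} is a Euclidean version of this device, with $\ln\lambda(K)$ in the role of the hyperbolic diameter. Bad dyadic cubes are counted in \cite{VS_traces}, and the control of the distance to $\cN$ by the mean oscillation is that of \cite{BrezisNirenberg}. Projecting on a good region and extending homogeneously on a bad one goes back to \cite{Bethuel} and is the scheme of \cite{PetracheVS,BVS}. We pass from the half-space to the ball by an inversion, as in \cite{BVS}. What we add is the observation that counting and merging already give the exponential estimate. No result of these papers is used in the proofs.

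\section{Mean oscillation on Whitney cubes}

We fix $\varepsilon > 0$ and a Lipschitz retraction $\Pi$ of $\{p \in \Rset^\nu \mid \dist(p,\cN) \le \varepsilon\}$ onto $\cN$, for instance the nearest-point projection. We also fix $\varphi \in C^\infty_c(\Bset^m_1)$ with $\int \varphi = 1$. Constants denoted by $C$ depend only on $m$, $\cN$ and these choices. Points of $\Rset^{m+1}_+$ are written $x = (x',x_{m+1})$.

\subsection{Summing over the cubes}
Let $\cQ$ be the family of the Whitney cubes
\[
 Q = \ell\bigl([0,1]^{m+1} + (j,1)\bigr), \qquad \ell \in 2^{\Zset},\ j \in \Zset^m,
\]
which cover $\Rset^{m+1}_+$, and set $Q^* \defeq \ell\bigl((-2,3)^m + j\bigr) \subset \Rset^m$. If $x \in Q$, then $\ell \le x_{m+1} \le 2\ell$, and $Q^*$ contains the open ball of centre $x'$ and radius $x_{m+1}$.

\begin{lemma}\label{lemma_sum}
For every measurable $f : \Rset^m \times \Rset^m \to [0,\infty]$,
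\[
 \sum_{Q \in \cQ} \fint_{Q^*}\fint_{Q^*} f(y,z) \dif y \dif z \le C \iint_{\Rset^m \times \Rset^m} \frac{f(y,z)}{\abs{y-z}^{2m}} \dif y \dif z.
\]
\end{lemma}

\begin{proof}
Let $y \ne z$. At most $5^m$ cubes $Q$ of a given edge length $\ell$ satisfy $y,z \in Q^*$, and none does unless $5\sqrt{m}\,\ell \ge \abs{y-z}$. By Tonelli's theorem, the left-hand side is thus the integral of $f$ against a kernel bounded by the geometric series
\[
 \sum_{\substack{\ell \in 2^{\Zset}\\ 5\sqrt{m}\,\ell \ge \abs{y-z}}} \frac{5^m}{(5\ell)^{2m}} \le \frac{C}{\abs{y-z}^{2m}}. \qedhere
\]
\end{proof}

\subsection{Counting the bad cubes}
Given $u \in W^{m/(m+1),m+1}(\Rset^m,\cN)$, its extension by convolution is the smooth map $V : \Rset^{m+1}_+ \to \Rset^\nu$ defined by
\[
 V(x) \defeq \int_{\Rset^m} P(x,z)\,u(z) \dif z, \qquad P(x,z) \defeq \frac{1}{x_{m+1}^m}\,\varphi\Bigl(\frac{x'-z}{x_{m+1}}\Bigr).
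\]
A cube $Q \in \cQ$ is \emph{bad} if $\dist(V(x),\cN) > \varepsilon$ for some $x \in Q$.

\begin{proposition}\label{proposition_linear}
There is $\delta > 0$, independent of $u$, such that
\begin{align}
 \abs{\Deriv V(x)} &\le C/x_{m+1} \quad\text{for all } x \in \Rset^{m+1}_+, \label{eq_lipschitz}\\
 \int_{\Rset^{m+1}_+} \abs{\Deriv V}^{m+1} &\le C\,\cE(u), \label{eq_energy}\\
 \#\{Q \in \cQ \mid Q \text{ is bad}\} &\le C\,\cG_\delta(u). \label{eq_count}
\end{align}
\end{proposition}

\begin{proof}
Let $Q \in \cQ$ have edge length $\ell$ and let $x \in Q$. The functions $P(x,\cdot)$ and $\ell\,\Deriv_x P(x,\cdot)$ vanish outside $Q^*$, are bounded by $C\ell^{-m}$, and have integrals $1$ and $0$ respectively. Hence, for every $y \in Q^*$,
\[
 \abs{V(x)-u(y)} + \ell\,\abs{\Deriv V(x)} \le C_1 \fint_{Q^*} \abs{u(z)-u(y)} \dif z
\]
with a constant $C_1 > 0$. Since $u(y) \in \cN$, averaging over $y$ gives
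\begin{equation}\label{eq_oscillation}
 \dist(V(x),\cN) + \ell\,\abs{\Deriv V(x)} \le C_1 \fint_{Q^*}\fint_{Q^*} \abs{u(y)-u(z)} \dif y \dif z.
\end{equation}
The right-hand side is at most $C_1 \diam \cN$, which proves \eqref{eq_lipschitz}. As $Q$ has volume $\ell^{m+1}$, \eqref{eq_oscillation} and Jensen's inequality yield
\[
 \int_Q \abs{\Deriv V}^{m+1} \le C_1^{m+1} \fint_{Q^*}\fint_{Q^*} \abs{u(y)-u(z)}^{m+1} \dif y \dif z,
\]
and \eqref{eq_energy} follows from Lemma~\ref{lemma_sum}.

Finally, take $\delta \defeq \varepsilon/(2C_1)$ and let $\chi$ be the indicator function of the set of pairs $(y,z)$ with $\abs{u(y)-u(z)} \ge \delta$. Then $\abs{u(y)-u(z)} \le \delta + (\diam\cN)\,\chi(y,z)$, so by \eqref{eq_oscillation} every bad cube $Q$ satisfies
\[
 \delta < (\diam \cN) \fint_{Q^*}\fint_{Q^*} \chi(y,z) \dif y \dif z.
\]
Summing over the bad cubes and applying Lemma~\ref{lemma_sum} to $\chi$, we get \eqref{eq_count}.
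\end{proof}

\section{Proofs of the extension theorems}

\subsection{Merging cubes}
By a \emph{cube} we now mean any set $K = (b,h) + [0,s]^{m+1}$ with $b \in \Rset^m$, \emph{height} $h > 0$ and \emph{edge length} $s > 0$. We set
\[
 \lambda(K) \defeq \frac{h+s}{h} > 1.
\]

\begin{lemma}\label{lemma_merging}
The union of $k$ cubes of $\cQ$ can be covered by at most $k$ pairwise disjoint cubes $K$, each satisfying $\lambda(K) \le 2^k$.
\end{lemma}

\begin{proof}
Suppose that two cubes $K_1$ and $K_2$, of heights $h_1 \le h_2$ and edge lengths $s_1$ and $s_2$, intersect. The projection of $K_1 \cup K_2$ on each coordinate axis is an interval of length at most $s_1+s_2$. Thus $K_1 \cup K_2$ lies in a cube $K$ of height $h_1$ and edge length $s_1+s_2$. Since $h_2 \le h_1+s_1$,
\[
 \lambda(K) = \frac{h_1+s_1}{h_1}\Bigl(1 + \frac{s_2}{h_1+s_1}\Bigr) \le \lambda(K_1)\,\lambda(K_2).
\]
Starting from the given family, we replace two intersecting cubes by such a $K$ for as long as possible. Each step lowers the number of cubes and does not increase the product of their ratios $\lambda$, which is initially $2^k$.
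\end{proof}

\subsection{Construction and weak-type estimate}
For a conformal metric $w^2\abs{\mathrm{d}x}^2$ on $\Rset^{m+1}_+$, the volume element is $w^{m+1}\dif x$ and the norm of the derivative of a map $U$ is $\abs{\Deriv U}/w$. The three theorems correspond to the weights
\begin{equation}\label{eq_weights}
 w(x) = 1, \qquad w(x) = \frac{1}{x_{m+1}}, \qquad w(x) = \frac{2}{\abs{x+e}^2},
\end{equation}
where $e \defeq (0,\dotsc,0,1)$. If $x$ and $\tilde x$ lie in a cube $K$ of height $h$ and edge length $s$, then $\tilde x_{m+1}/x_{m+1}$ and $\abs{\tilde x+e}/\abs{x+e}$ are both at most $1 + \abs{x-\tilde x}/h \le 1 + \sqrt{m+1}\,s/h$. Each of the three weights therefore satisfies
\begin{equation}\label{eq_harnack}
 \max_K w \le (m+1)\,\lambda(K)^2 \min_K w.
\end{equation}

\begin{proposition}\label{proposition_main}
There are constants $A,B > 0$ such that every $u \in W^{m/(m+1),m+1}(\Rset^m,\cN)$ is the trace of a map $U \in W^{1,1}_{\mathrm{loc}}(\bar{\Rset}^{m+1}_+,\cN)$ which is locally Lipschitz outside a finite set $S$ with $\# S \le B\,\cG_\delta(u) \le A\,\cE(u)$, and which satisfies, for each weight $w$ in \eqref{eq_weights} and all $t > 0$,
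\begin{equation}\label{eq_weighted}
 t^{m+1} \int_{\{\abs{\Deriv U} \ge t w\}} w^{m+1} \le A \exp\bigl(B\,\cG_\delta(u)\bigr)\,\cE(u).
\end{equation}
\end{proposition}

\begin{proof}
The number $k$ of bad cubes is finite by \eqref{eq_count} and \eqref{eq_gap}. Lemma~\ref{lemma_merging} covers them by disjoint closed cubes $K_1,\dotsc,K_n$ with $n \le k$ and $\lambda(K_i) \le 2^k$. Let $a_i$, $h_i$ and $s_i$ be the centre, height and edge length of $K_i$, and let $S \defeq \{a_1,\dotsc,a_n\}$. The inequality $\dist(V,\cN) \le \varepsilon$ holds outside the $K_i$. Since they are disjoint, it also holds on each $\partial K_i$ by continuity. We can thus define on $\Rset^{m+1}_+ \setminus S$
\[
 U \defeq \Pi \circ V \circ \Phi, \qquad
 \Phi(x) \defeq
 \begin{dcases}
  a_i + \frac{s_i}{2}\,\frac{x-a_i}{\abs{x-a_i}_\infty} & \text{if } x \in K_i \setminus \{a_i\},\\
  x & \text{if } x \notin K_1 \cup \dotsb \cup K_n,
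 \end{dcases}
\]
where $\abs{\cdot}_\infty$ is the maximum norm. On $K_i \setminus \{a_i\}$, the map $\Phi$ is the radial retraction onto $\partial K_i$, and $\abs{\Deriv\Phi(x)} \le C s_i/\abs{x-a_i}$ almost everywhere. Hence $\Phi$ and $U$ are locally Lipschitz outside $S$. By \eqref{eq_lipschitz} we have $\abs{\Deriv V} \le C/h_i$ on $K_i$, and $s_i/h_i \le 2^k$. It follows that, almost everywhere,
\begin{equation}\label{eq_pointwise}
 \abs{\Deriv U(x)} \le
 \begin{dcases}
  \frac{C\,2^k}{\abs{x-a_i}} & \text{if } x \in K_i,\\
  C\,\abs{\Deriv V(x)} & \text{if } x \notin K_1 \cup \dotsb \cup K_n.
 \end{dcases}
\end{equation}

Since $m+1 \ge 2$, \eqref{eq_pointwise} and \eqref{eq_energy} show that $\abs{\Deriv U}$ is integrable on bounded subsets of $\Rset^{m+1}_+$. Moreover, $U$ is bounded and almost every line parallel to a coordinate axis misses $S$, so $U \in W^{1,1}_{\mathrm{loc}}(\bar{\Rset}^{m+1}_+,\cN)$. For $r > 0$ smaller than all the $h_i$, we have $U(\cdot,r) = \Pi(V(\cdot,r))$. As $r \to 0$, $V(\cdot,r) \to u$ in $L^1_{\mathrm{loc}}(\Rset^m)$, hence $U(\cdot,r) \to \Pi(u) = u$ in $L^1_{\mathrm{loc}}(\Rset^m)$. The trace of $U$ is therefore $u$.

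We turn to \eqref{eq_weighted}. On the domain of integration $t^{m+1}w^{m+1} \le \abs{\Deriv U}^{m+1}$, so by \eqref{eq_pointwise} and \eqref{eq_energy} the complement of the $K_i$ contributes at most $C\,\cE(u)$ to the left-hand side. By \eqref{eq_pointwise} again, almost every point of $K_i$ at which $\abs{\Deriv U} \ge tw$ lies within distance $C\,2^k/(t \min_{K_i} w)$ of $a_i$. In view of \eqref{eq_harnack}, the cube $K_i$ contributes at most
\[
 C \biggl(2^k\,\frac{\max_{K_i} w}{\min_{K_i} w}\biggr)^{m+1} \le C\,2^{3(m+1)k}.
\]
Altogether,
\[
 t^{m+1} \int_{\{\abs{\Deriv U} \ge t w\}} w^{m+1} \le C\,\cE(u) + C\,k\,2^{3(m+1)k}.
\]
By \eqref{eq_count} and \eqref{eq_gap}, there is a constant $B$ such that
\[
 3(m+1)k \le B\,\cG_\delta(u) \le B\,\delta^{-m-1}\cE(u).
\]
Since $\# S \le k$, the bound on $\# S$ and \eqref{eq_weighted} both follow for $A$ large enough.
\end{proof}

\subsection{The half-space, the ball and the hyperbolic space}

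\begin{proof}[Proof of Theorem~\ref{theorem_halfspace}]
Take $w = 1$ in Proposition~\ref{proposition_main}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theorem_ball} and~\ref{theorem_hyperbolic}]
Let $\omega(x) \defeq 2/\abs{x+e}^2$. The inversion $\Psi(x) \defeq \omega(x)(x+e) - e$ is a diffeomorphism from $\bar{\Rset}^{m+1}_+$ onto $\bar{\Bset}^{m+1}_1 \setminus \{-e\}$, and
\[
 \abs{\Psi(x)-\Psi(y)}^2 = \omega(x)\,\omega(y)\,\abs{x-y}^2, \qquad 1 - \abs{\Psi(x)}^2 = 2\,x_{m+1}\,\omega(x).
\]
Thus $\Psi$ pulls back the Euclidean metric of the ball to $\omega^2\abs{\mathrm{d}x}^2$, and the hyperbolic metric to $x_{m+1}^{-2}\abs{\mathrm{d}x}^2$. Its restriction to $\Rset^m$ has Jacobian $\omega^m$, so it preserves the measure $\abs{y-z}^{-2m}\dif y \dif z$. Consequently $\tilde u \defeq u \circ \Psi : \Rset^m \to \cN$ satisfies $\cE(\tilde u) = \cE(u)$ and $\cG_\delta(\tilde u) = \cG_\delta(u)$.

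Let $\tilde U$ be the extension of $\tilde u$ given by Proposition~\ref{proposition_main}, and set $U \defeq \tilde U \circ \Psi^{-1}$. This map is weakly differentiable in $\Bset^{m+1}_1$ and locally Lipschitz outside the image of the singular set of $\tilde U$. After the change of variables, \eqref{eq_weighted} with $w = \omega$ is \eqref{eq_main}, and \eqref{eq_weighted} with $w = 1/x_{m+1}$ is the estimate of Theorem~\ref{theorem_hyperbolic}. Since the ball has finite measure and $m+1 > 1$, \eqref{eq_main} implies that $\Deriv U$ is integrable, so $U \in W^{1,1}(\Bset^{m+1}_1,\cN)$. Traces are local and commute with diffeomorphisms, so the trace of $U$ equals $u$ almost everywhere on $\Sset^m \setminus \{-e\}$, hence on $\Sset^m$.
\end{proof}

\end{document}
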